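# One metric form for the non-aligned type D black holes and their algebraically special extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known type D black holes of Einstein–Maxwell theory include the aligned Plebański–Demiański class and the non-aligned Ovcharenko–Podolský class. We remove from the latter the assumptions of type D, stationarity and axial symmetry. A single metric is shown to contain every solution with a non-null Maxwell field and an expanding, geodesic, shear-free repeated principal null direction that is not aligned with this field. The twist is arbitrary, the dependence on the affine parameter is explicit, and the field equations reduce to a determined system in three dimensions. Its general analytic solution depends on exactly twelve functions of two variables. In particular, every Ovcharenko–Podolský black hole has local deformations that are twisting, of type II, and without Killing vectors. We also give twisting type II solutions in closed form, with two arbitrary harmonic functions.

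## 1. Introduction

Black holes with mass, rotation, NUT parameter, charges and acceleration belong to the type D class of Plebański and Demiański (PD) [1]. Podolský's survey [2] compares its metric forms and explains that these black holes radiate precisely when they accelerate [3]. This result has since been extended to any $\Lambda$ [4, 5]. The PD Maxwell field is aligned with the principal null directions (PNDs) of the Weyl tensor. For aligned fields, the step from type D to the whole expanding, geodesic and shear-free algebraically special class is classical (for $\Lambda=0$ see [6, 7, 8]).

The survey ends with the *non-aligned* black holes of Ovcharenko and Podolský (OP) [9], among them the Kerr–Bertotti–Robinson solution [10]. They add twist to the metrics of Van den Bergh and Carminati [11]. Their full parameter space was described in [12]. Their uniqueness was studied in [13, 14], assuming type D, two Killing vectors, and geodesic shear-free PNDs.

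Beyond type D, only particular non-aligned families are known. Griffiths [15] found the non-twisting ones with spin coefficient $\pi=0$ in a preferred tetrad. Van den Bergh proved that a non-aligned geodesic shear-free repeated PND forces $\Lambda=0$ [16], and found twisting but non-expanding solutions of type III [17]. Most recently, Geiller, Ovcharenko and Vincenti [18] obtained axisymmetric, twist-free solutions of type II with $\pi\ne0$ from a conformal-to-Kundt ansatz. They point out that no systematic way of solving the non-aligned equations is known.

Here we give one for all expanding, geodesic and shear-free rays, with no ansatz and no symmetry. Section 2 presents the metric, and sections 3 and 4 prove that it is the general one. Section 5 gives explicit new solutions, and section 6 determines the size of the class.

The preferred tetrad, the result $\Lambda=0$ and formula (15) below are due to Van den Bergh [16], building on [15]. We rederive them because the converse statement needs them without the field equations. The use of a connection 1-form and of the contracted Bianchi identities follows the aligned theory [6, 8].

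## 2. General non-aligned metric

We use the Newman–Penrose (NP) conventions of [8], in units in which Einstein's equations read $\Phi_{ij}=\phi_i\bar\phi_j$, $R=4\Lambda$. All statements are local.

Let $\mathcal N$ be a 3-manifold with a real 1-form $u$ and a complex 1-form $n$ such that $u\wedge n\wedge\bar n\neq0$. Derivatives on $\mathcal N$ are defined by $d\varphi=\partial_0\varphi\,u+\bar\partial\varphi\,n+\partial\varphi\,\bar n$. Every such coframe determines a real function $\omega$ and complex functions $q,t,h,j$ through

$$
du=S\,n\wedge\bar n+e\,\bar n\wedge u+\bar e\,n\wedge u,\qquad
dn=q\,n\wedge\bar n+h\,n\wedge u+j\,\bar n\wedge u, \tag{1}
$$

where $S=i\sinh2\omega$, $C=\cosh2\omega$ and $e=2q-Ct$.

With a fourth coordinate $r$, put $z=r+i\omega$, $c=\cos z$, $s=\sin z$. The metric and the Maxwell field are

$$
ds^2=2|c|^2\,n\,\bar n-2u\,\big[\,dr+(t\,c\bar s+i\partial\omega)\,\bar n+(\bar t\,\bar c s-i\bar\partial\omega)\,n+H\,u\,\big], \tag{2}
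$$

$$
H=K+2\,\mathrm{Re}\Big(t\bar q+M\frac sc\Big)-|t\,s|^2+\frac{|q|^2}{|c|^2}, \tag{3}
$$

$$
F=2\,\mathrm{Re}\,dA,\qquad A=s\,n+a\,u,\qquad a=t\,c-\frac q{\bar c}. \tag{4}
$$

Here $K$ is a real and $M$ a complex function on $\mathcal N$. With the abbreviations

$$
\chi=St-2i\partial\omega,\qquad J=j-St^2,\qquad T=\partial t+3qt-Ct^2,
$$

the reduced field equations are

$$\bar\partial t=i\partial_0\omega-K-3t\bar q+C|t|^2, \tag{5}$$

$$h=t\bar\chi-M-\bar M, \tag{6}$$

$$\partial\bar q=SM+2Ct\bar q-|q|^2, \tag{7}$$

$$\mathrm{Re}\big[\partial\bar\partial\omega-(q+2Ct)\bar\partial\omega\big]+\sinh2\omega\,\big[\tfrac32K+6\,\mathrm{Re}(t\bar q)-C|t|^2\big]=2C\,\mathrm{Im}\,M, \tag{8}$$

$$\partial M=(3Ct-4q)M-\bar q\,j, \tag{9}$$

$$
\begin{aligned}
\mathcal E\equiv{}&\mathrm{Re}\Big\{(\partial+q-Ct)\big[(\partial+e)\bar T+\chi\bar J\big]+2G+2SJ\bar T\\
&\qquad-4(\partial q+q^2)\bar T+4\chi q\bar J\Big\}+C\big(|J|^2+|T|^2\big)=0 .
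\end{aligned}\tag{10}
$$

In (10), $G$ is the mean of $(C+\iota S)(\Delta_\iota+2\iota z_\iota)M_\iota$ over the two values $\iota=\pm i$, where

$$
\begin{gathered}
M_\iota=M+\iota\,t\bar q,\qquad \Delta_\iota=\partial_0+\iota\,(t\bar\partial+\bar t\partial),\\
z_\iota=i\partial_0\omega-K-t\bar q-\bar tq+\iota\,(2it\bar\partial\omega-M-\bar M).
\end{gathered}\tag{11}
$$

**Theorem 1.** *Consider a solution of the Einstein–Maxwell–$\Lambda$ equations with a non-null field. Suppose that it has a repeated PND $k$ that is geodesic, shear-free, expanding, and not an eigendirection of $F$. Then $\Lambda=0$, and the solution is locally given by (1)–(4), with $k=\partial_r$, subject to (5)–(10).*

*Conversely, every solution of (5)–(10) gives an Einstein–Maxwell field (2)–(4) on the region $c\ne0$. For $k=\partial_r$ it satisfies $\kappa=\sigma=\Psi_0=\Psi_1=0$ and $\phi_0\neq0$.*

The proof also gives the geometrical meaning of the metric functions.

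- The *expansion and twist* are given by $\rho=\tan(r+i\omega)$, and $r$ is an affine parameter. The rays twist exactly where $\omega\neq0$.
- The *Weyl invariant* is $\Psi_2=2\,(Ms-t\bar q\,c+|q|^2/\bar c)/c^3$. Thus $M$ and $q$ enter as a complex mass and a charge do in the aligned metrics.
- *Curvature singularities* can occur only where $\cos r=0$ and $\omega=0$. Every twisting ray extends to all $r$, and the metric is periodic in $r$.
- The rays *do not reach a smooth conformal infinity* to which $F$ extends. There $\phi_0$ would tend to zero, whereas it is constant along them.

The OP black holes satisfy the hypotheses of Theorem 1 at generic points [9], so they are all contained in (2). The non-null solutions of [11, 15, 18] have $\omega=0$, and those of [15] also have $q=0$.

## 3. Derivation of the metric

A prime denotes $\partial_r$. We repeatedly use the identities

$$
\begin{gathered}
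|c|^2+|s|^2=C,\qquad |c|^2-|s|^2=\cos2r,\qquad s\bar c-c\bar s=S,\qquad s\bar c+c\bar s=\sin2r,\\
\bar c=Cc+Ss,\qquad c=C\bar c-S\bar s,\qquad C^2+S^2=1,\\
\bar c^2-c^2=S\sin2r,\qquad sc+\bar s\bar c=C\sin 2r .
\end{gathered}\tag{12}
$$

### 3.1 Adapted tetrads

Let $(l,u,\bar m,m)$ be the 1-forms dual to a null tetrad $(D,\Delta,\delta,\bar\delta)$, so that $ds^2=2m\bar m-2ul$. The NP commutators are equivalent to

$$
\begin{aligned}
du={}&(\epsilon+\bar\epsilon)\,l\wedge u+(\rho-\bar\rho)\,m\wedge\bar m+\big[\kappa\,l\wedge\bar m+(\bar\alpha+\beta-\tau)\,\bar m\wedge u+\text{c.c.}\big],\\
dm={}&-l\wedge\big[(\tau+\bar\pi)u+(\rho+\bar\epsilon-\epsilon)m+\sigma\bar m\big]+(\bar\alpha-\beta)\,m\wedge\bar m\\
&-\big[\bar\lambda\,\bar m+(\bar\mu+\gamma-\bar\gamma)\,m\big]\wedge u,\\
dl={}&(\gamma+\bar\gamma)\,l\wedge u+(\mu-\bar\mu)\,m\wedge\bar m+\big[(\bar\alpha+\beta-\bar\pi)\,l\wedge\bar m+\bar\nu\,\bar m\wedge u+\text{c.c.}\big].
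\end{aligned}\tag{13}
$$

Call a tetrad *adapted* if

$$\kappa=\sigma=\epsilon=\beta=0,\qquad \pi=2\alpha,\qquad\mu=2\gamma. \tag{14}$$

No field equations are assumed in this subsection. For an adapted tetrad the NP Ricci identities give $\Psi_0=\Psi_1=0$ and

$$
\begin{aligned}
D\gamma&=3\tau\alpha+2|\alpha|^2+\Psi_2+\Phi_{11}-R/24,\\
\delta\alpha&=(3\rho-\bar\rho)\gamma+|\alpha|^2-\Psi_2+\Phi_{11}+R/24,\\
D\gamma-\delta\alpha&=\bar\rho\gamma+|\alpha|^2+\Psi_2/2+R/24 .
\end{aligned}
$$

Eliminating the derivatives gives

$$\Psi_2=2(\rho\gamma-\tau\alpha)+R/12. \tag{15}$$

Now consider the connection 1-form $\Gamma=\tau u+\rho m$. The Ricci identities for $D\rho$, $D\tau$, $\delta\rho$, $\delta\tau$ and $\Delta\rho-\bar\delta\tau$, together with (15), combine into

$$
d\Gamma=\Phi_{00}\,l\wedge m+\Phi_{01}\,(l\wedge u+\bar m\wedge m)+\Phi_{02}\,\bar m\wedge u+\tfrac16R\,m\wedge u. \tag{16}
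$$

### 3.2 Integration along the rays

Assume the hypotheses of Theorem 1. A boost, a spin and a null rotation about $k$ achieve $(\phi_0,\phi_1,\phi_2)=(1,0,f)$. Here $f\neq0$ because the field is non-null. Then $F=2\,\mathrm{Re}\,\mathcal F$, with $\mathcal F=l\wedge m+\bar f\,\bar m\wedge u$.

For $\kappa=\sigma=0$, Maxwell's equations $d\mathcal F=0$ read

$$\pi=2\alpha,\qquad\mu=2\gamma,\qquad\lambda=(\rho-2\epsilon)f-Df,\qquad\nu=(\tau-2\beta)f-\delta f. \tag{17}$$

The Bianchi identities containing $D\Psi_1$ and $\delta\Psi_1$ become

$$\bar\pi-2\bar\alpha-2\beta=0,\qquad D\bar f=(\bar\rho+2\epsilon-2\bar\epsilon)\bar f-\bar\lambda .$$

With (17) they give $\beta=\epsilon=0$, so the tetrad is adapted.

By (16), the form $d\Gamma-\mathcal F=\frac23\Lambda\,m\wedge u$ is closed. But $d(m\wedge u)$ contains the term $-\rho\,l\wedge m\wedge u$, and $\rho\neq0$. Hence $\Lambda=0$. Therefore *the connection form $A=\Gamma$ is a potential of the Maxwell field*:

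$$dA=l\wedge m+\bar f\,\bar m\wedge u. \tag{18}$$

The Ricci identities now give $D\rho=1+\rho^2$ and $D\alpha=3\rho\alpha$. Since the rays expand, $\rho\ne\pm i$. We can thus write $\rho=\tan z$ with $Dz=1$. This defines $r$ and $\omega$, and gives $\alpha=\bar q/c^3$ with $Dq=0$.

Let $\mathcal N$ be the space of rays. By (13), $u$ is a 1-form on $\mathcal N$. Contracting (18) and (13) with $D$ gives

$$A'=m,\qquad m'=-A-2q\,u/\bar c^3. \tag{19}$$

This is a forced harmonic oscillator, with particular solution $A=-qu/\bar c$. Hence $A=s\,n+c\,n_1-qu/\bar c$ for some 1-forms $n,n_1$ on $\mathcal N$. Since $A-\rho m$ is proportional to $u$, we have $n_1=t\,u$. This proves (4), and gives

$$m=c\,n+a'u,\qquad\rho=s/c,\qquad\alpha=\bar q/c^3,\qquad\tau=a-\rho a'. \tag{20}$$

For these values, (12) yields

$$\rho-\bar\rho=\frac S{|c|^2},\qquad \bar c\,(\bar\alpha-\tau)-\frac{Sa'}c=2q-Ct,\qquad ca'+sa=-\frac{q\sin2r}{\bar c^2}. \tag{21}$$

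By the first two identities, the formula for $du$ in (13) is exactly the first equation in (1).

Next, (13) and (18) imply

$$u\wedge(c\,dm+s\,dA)=c\,(\bar\alpha-\beta)\,u\wedge m\wedge\bar m. \tag{22}$$

The left side equals $u\wedge[dn+(ca'+sa)\,du]$. By (21) and (12), the condition $\bar\alpha-\beta=q/\bar c^3$ is therefore equivalent to $u\wedge dn=q\,u\wedge n\wedge\bar n$. This is the second equation in (1).

It remains to find $l$ and $f$. Write

$$l=dr-W\bar n-\bar Wn+\mathcal H\,u. \tag{23}$$

The components of (18) along $n\wedge\bar n$, $u\wedge n$ and $\bar n\wedge u$ are

$$
\begin{aligned}
cW&=sq+Sa-ic\,\partial\omega,\\
c\mathcal H+a'\bar W&=ic\,\partial_0\omega-sh-(\bar\partial+\bar e)a,\\
\bar c\bar f-a'W&=sj+(\partial+e)a .
\end{aligned}
$$

Using $a'=-ts-q\bar s/\bar c^2$ and (12), we obtain

$$W=\eta+q\bar\rho,\qquad \eta=St-i\partial\omega, \tag{24}$$

$$\mathcal H=K+N\rho+\frac B{|c|^2}+2\,\mathrm{Re}\frac{t\bar q}{c^2}+\frac{C|q|^2}{|c|^4}, \tag{25}$$

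$$\bar c\bar f=sJ+cT-\frac{\partial q+q^2}{\bar c}-\frac{\chi q\,\bar s}{\bar c^2}-\frac{q^2}{\bar c^3}. \tag{26}$$

Here $K$ is defined by (5), and

$$N=t\bar\chi-h,\qquad B=\bar\partial q+|q|^2-2C\bar tq .$$

The function $\mathcal H$ must be real. Multiplying (25) by $2|c|^2$ shows that $K(C+\cos2r)+N(S+\sin2r)+2B$ is real for all $r$. In particular $K$ is real, which is the content of (5).

### 3.3 The converse

Start with any coframe (1). Define $A$ by (4), put $m=A'$, and define $l$ and $f$ by (23)–(26). Then (18) and (19) hold identically.

Suppose that $\mathcal H$ is real. This is true whenever (5)–(7) hold, because then $N\rho+B/|c|^2=M\rho+\bar M\bar\rho$. The metric $2m\bar m-2ul$ is then Lorentzian, and (18) solves Maxwell's equations in it.

We claim that the tetrad is adapted. Denote the values in (20) by $\rho_*,\alpha_*,\tau_*$.

- Comparing (1) and (21) with $du$ in (13) gives $\kappa=\epsilon+\bar\epsilon=0$, $\ \rho-\bar\rho=\rho_*-\bar\rho_*$ and $\bar\alpha+\beta-\tau=\bar\alpha_*-\tau_*$.
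- Comparing (19) with $dm$ gives $\sigma=0$, $\ \rho-2\epsilon=\rho_*$ and $\tau+\bar\pi=\tau_*+2\bar\alpha_*$. Hence $\epsilon=0$ and $\rho=\rho_*$.
- Equation (22) now gives $\bar\alpha-\beta=\bar\alpha_*$, and (17) gives $\pi=2\alpha$, $\mu=2\gamma$.

These relations imply both $\tau-\tau_*=2\beta$ and $\tau-\tau_*=-2\beta$. Thus $\beta=0$, the tetrad is adapted, (20) holds, and $\Gamma=A$. Comparison of (16) with (18) finally gives

$$R=0,\qquad\Phi_{00}=1,\qquad\Phi_{01}=0,\qquad\Phi_{02}=\bar f .$$

## 4. Remaining field equations

In both directions of Theorem 1 we are left with the components $E_{11},E_{12},E_{22}$ of $E_{ij}=\Phi_{ij}-\phi_i\bar\phi_j$. This tensor is trace-free and divergence-free, and $E_{0j}=0$. The contracted Bianchi identities therefore give

$$D(|c|^4E_{11})=0,\qquad D(c^2\bar c\,E_{12})=0,\qquad D(|c|^2E_{22})=0, \tag{27}$$

each equation being valid once the preceding components vanish.

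All quantities are rational in $e^{ir}$. We continue them to complex $r$, so that $\bar c$ means $\cos(r-i\omega)$ and $|c|^2$ means $c\bar c$. We then let $r\to\iota\infty$ with $\iota=\pm i$. A quantity with a finite limit is a power series in $e^{\iota r}$. Its limit thus commutes with derivatives on $\mathcal N$, and its $r$-derivative tends to zero. An expression independent of $r$ equals the mean of its two limits.

The derivative operators are

$$
\delta=\frac{\partial+W\partial_r}{\bar c},\qquad\Delta=\partial_0-\mathcal H\,\partial_r-a'\bar\delta-\bar a'\delta .
$$

With $b=C+\iota S$, whose inverse is $C-\iota S$, the basic limits are

$$
\rho,\bar\rho\to\iota,\qquad\frac{\bar c}c\to b,\qquad-\frac{a'}c\to\iota t,\qquad\bar c\,\tau\to bt-2q,\qquad\bar c\,\delta z\to St+\iota q. \tag{28}
$$

### 4.1 The component $E_{11}$

By (27), $\Phi_{11}=E/|c|^4$ for a real function $E$ on $\mathcal N$. Section 3.1 gives $D\gamma=2\rho\gamma+\tau\alpha+2|\alpha|^2+\Phi_{11}$. Its general solution is

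$$\gamma=\frac{\hat M+E\bar\rho}{c^2}-\alpha a',$$

with $\hat M$ a complex function on $\mathcal N$.

Contracting $dl$ in (13) with $D$ gives $\mathcal H'=2\,\mathrm{Re}(\gamma-\alpha a')$. The last two terms of (25) have derivative $-4\,\mathrm{Re}(\alpha a')$, so this reduces to

$$N\bar c^2+B\sin2r=\hat M\bar c^2+\bar{\hat M}c^2+CE\sin2r .$$

By (12), it is equivalent to

$$N=\hat M+\bar{\hat M},\qquad B=CE-S\bar{\hat M}. \tag{29}$$

The $m\wedge\bar m$ component of $dl$ reads

$$\partial\bar W-\bar\partial W+W\bar W'-\bar WW'+\bar qW-q\bar W+S\mathcal H=2|c|^2(\gamma-\bar\gamma).$$

The mean of its two limits is

$$\partial\bar\eta-\bar\partial\eta+\bar q\eta-q\bar\eta+S(K+2t\bar q+2\bar tq)=2C(\hat M-\bar{\hat M})-4SE. \tag{30}$$

By (5) and $\partial S=2iC\partial\omega$, the left side of (30) is $2i$ times the left side of (8). Hence $E=0$ implies (6)–(8) with $M=\hat M$.

Conversely, suppose that (6)–(8) hold, and put $X=\hat M-M$. Equations (29) and (30) give

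$$X+\bar X=0,\qquad CE=-SX,\qquad CX=SE .$$

Since $C^2+S^2=1$, it follows that $E=X=0$.

Thus $E_{11}=0$ is equivalent to (6)–(8). Expanding $2m\bar m-2ul$ now gives (2), with $H=\mathcal H-|a'|^2$ as in (3). We also obtain the limits $c^2\gamma\to M_\iota$ and $\Delta z\to z_\iota$, while $\Delta\to\Delta_\iota$ on functions on $\mathcal N$.

### 4.2 The component $E_{12}$

The Ricci identity for $\delta\gamma$ gives $E_{12}=(\delta+\bar\alpha-3\tau)\gamma-\alpha\bar\lambda$. By (17), $\bar c\bar\lambda=-(\bar c\bar f)'$. Using (26) and (28),

$$c^2\bar c\,E_{12}\to(\partial+4q-3Ct-\iota St)M_\iota+\bar q\,(J-\iota T).$$

The part odd in $\iota$ vanishes by (7), as it must. The mean is $\partial M+(4q-3Ct)M+\bar qj$. So $E_{12}=0$ is equivalent to (9).

### 4.3 The component $E_{22}$

The Ricci identity for $\delta\nu-\Delta\mu$ gives

$$E_{22}=(\delta+\bar\alpha-\tau)\nu-2\Delta\gamma-|\lambda|^2-|f|^2+2\alpha\bar\nu-2\gamma(3\gamma+\bar\gamma).$$

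By (26), $f\to bU$ with $U=\bar T+\iota\bar J$. Since $\partial b=2i\iota\,b\,\partial\omega$ and $\nu=\tau f-\delta f$, we get $c\nu\to-(\partial+e-\iota\chi)U$.

After multiplication by $|c|^2$, the last two terms of $E_{22}$ tend to zero. The first two have the limits

$$
\begin{aligned}
|c|^2(\delta+\bar\alpha-\tau)\nu&\to-(\partial+q-Ct)(\partial+e-\iota\chi)U,\\
|c|^2\Delta\gamma&\to b\,(\Delta_\iota+2\iota z_\iota)M_\iota .
\end{aligned}
$$

Finally, $|c|^2(|\lambda|^2+|f|^2)=|(\bar c\bar f)'|^2+|\bar c\bar f|^2$. The terms $sJ+cT$ of (26) contribute exactly

$$C(|J|^2+|T|^2)+2\,\mathrm{Re}(SJ\bar T).$$

Their cross terms with the rest of (26) have the mean limit $-4\,\mathrm{Re}[(\partial q+q^2)\bar T-\chi q\bar J]$. The remaining terms tend to zero.

We add these means and use the reality of $E_{22}$. The result is $|c|^2E_{22}=-\mathcal E$, so $E_{22}=0$ is equivalent to (10). This completes the proof of Theorem 1. ∎

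## 5. Explicit twisting metrics of type II

Take coordinates $(v,\zeta,\bar\zeta)$ on $\mathcal N$. Let $p>0$ and $\omega$ be real functions of $\zeta,\bar\zeta$, and let $L$ be a real 1-form in the $\zeta$-plane with

$$dL=i\,p^{-2}\sinh2\omega\;d\zeta\wedge d\bar\zeta .$$

Put $u=p\,(dv+L)$, $n=d\zeta/\sqrt p$, $K=0$ and $M=iM_0/p^2$, with $M_0$ a real constant. Then (1) holds with $t=h=j=0$ and $q=p_{,\bar\zeta}/(2\sqrt p)$.

On functions independent of $v$ we have $\partial=\sqrt p\,\partial_{\bar\zeta}$ and $\partial_0=0$. Equations (5), (6) and (9) are therefore satisfied. So is (10), because $J=T=G=0$. Equations (7) and (8) become

$$p_{,\zeta\bar\zeta}=-2M_0\,\frac{\sinh2\omega}{p^2},\qquad\omega_{,\zeta\bar\zeta}=2M_0\,\frac{\cosh2\omega}{p^3}. \tag{31}$$

Every solution of (31) thus gives an Einstein–Maxwell field. For $M_0=0$, the functions *$p$ and $\omega$ are arbitrary harmonic functions*, and

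$$
\begin{aligned}
ds^2&=\frac{2|c|^2}p\,d\zeta\,d\bar\zeta-2u\Big[dr+i\,(\omega_{,\bar\zeta}\,d\bar\zeta-\omega_{,\zeta}\,d\zeta)+\frac{|p_{,\zeta}|^2}{4p\,|c|^2}\,u\Big],\\
A&=\frac1{\sqrt p}\Big(s\,d\zeta-\frac{p_{,\bar\zeta}}{2\bar c}\,u\Big),\qquad |c|^2=\cos^2r+\sinh^2\omega .
\end{aligned}\tag{32}
$$

For example, with $\zeta=x+iy$ one may take $p=x$, $\omega=y$ and $u=x\,dv-2\sinh2y\,dy$.

To find the algebraic type, we use the following Ricci identities, valid in any adapted tetrad:

$$
\begin{aligned}
\Psi_3&=\rho\nu-\tau\lambda+(\bar\delta-\bar\tau)\gamma-(\Delta+\bar\gamma)\alpha,\\
\Psi_4&=(\bar\delta+5\alpha-\bar\tau)\nu-(\Delta+5\gamma+\bar\gamma)\lambda .
\end{aligned}\tag{33}
$$

Where $\Psi_2\neq0$, the type is D if $3\Psi_2\Psi_4=2\Psi_3^2$, and II otherwise.

Suppose that $p_{,\zeta}\neq0$ in (32). Then $\Psi_2=2|q|^2/(c^3\bar c)\neq0$, and $f\not\equiv0$ by (26). As $r\to\iota\infty$,

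$$c^2f\to f_\iota\equiv-\tfrac12p_{,\zeta\zeta}-i\iota\,p_{,\zeta}\,\omega_{,\zeta},\qquad c^2\lambda\to-\iota f_\iota,\qquad c^2\bar c\,\nu\to-\partial f_\iota=0 .$$

Moreover $\gamma=O(c^{-4})$, and the coefficients of $\Delta-\partial_0$ are $O(c^{-2})$. Hence $c^2\bar c\,\Psi_3\to-2\iota qf_\iota$, whereas $\Psi_2\Psi_4=O(c^{-8})$. Type D therefore requires $f_\iota=0$ for both values of $\iota$.

Consequently, *for non-constant $p$ the metric (32) is of type II on a dense open set, unless $p$ is linear and $\omega$ is constant*. To our knowledge, these are the first twisting type II solutions in the class of Theorem 1.

## 6. Size of the class and deformations of the black holes

Fix a point $o\in\mathcal N$. Canonical coordinates are obtained by flowing from $o$ along $i(\bar\partial-\partial)$ for a parameter $y$, then along $\partial_0$ for a parameter $v$, and finally along $\partial+\bar\partial$ for a parameter $x$.

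**Theorem 2.** *Germs at $o$ of analytic solutions of (1), (5)–(10) correspond one-to-one to germs of twelve arbitrary real analytic functions of $(y,v)$. These are the values at $x=0$ of the complex functions $t,q,j,M$ and of the real functions $\omega,\omega_{,x},K,K_{,x}$.*

*Proof.* Regard $h$ as an abbreviation given by (6). The integrability conditions of (1) are

$$\partial_0S-S(h+\bar h)+\bar\partial e-\partial\bar e+q\bar e-\bar qe=0, \tag{34}$$

$$\bar\partial j=(\partial+e)h+q\bar h-\partial_0q-(\bar q-C\bar t)\,j. \tag{35}$$

Substitution of (5)–(7) turns (34) into an identity, without use of any commutator.

*Lowering the order of (10).* By (1), $[\partial,\bar\partial]=S\partial_0+q\bar\partial-\bar q\partial$. Together with (5) and (7), this gives

$$(\partial+e)\bar T+\chi\bar J=-\bar\partial(K+i\partial_0\omega)+S\,\partial_0\bar t+\dots$$

The omitted terms contain only the undifferentiated unknowns and first derivatives of $\omega$.

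Apply $\partial$ once more. The term $\partial\partial_0\bar t$ is reduced by commuting the derivatives and using (5). The term $\mathrm{Re}(i\partial\bar\partial\partial_0\omega)=\frac i2[\partial,\bar\partial]\partial_0\omega$ is of second order. Thus, given (1) and (5)–(7), equation (10) is equivalent to

$$\mathrm{Re}\,\partial\bar\partial K=\mathcal R. \tag{36}$$

Here $\mathcal R$ is analytic in $t,q,j,M,K$ and their first derivatives, and in $\omega$ and its first two derivatives.

*Initial coframe.* In canonical coordinates $u(\partial_x)=0$ and $n(\partial_x)=1$ everywhere. At $x=0$ we have $u=dv+Q\,dy$ and $n=dx+P\,dy$, with $Q=0$ and $P=i$ at $v=0$. The pull-back of (1) to $x=0$ is

$$Q_{,v}=-e\bar P-\bar eP,\qquad P_{,v}=-hP-j\bar P .$$

Near $o$, the function $h$ is analytic in $P$, $Q$ and the data. These ordinary differential equations therefore determine $P$ and $Q$ uniquely.

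*Evolution.* Let $\Theta$ denote the differences between the two sides of (1). Impose $\iota_{\partial_x}\Theta=0$, where $\iota_{\partial_x}$ is contraction with $\partial_x$. This gives the $x$-derivatives of the components of $u$ and $n$.

Since $\mathrm{Re}\,\partial x=\frac12$, we have $\partial x\ne0$. The other equations can thus be solved in turn:

- (5), (7) and (9) for $t_{,x}$, $q_{,x}$ and $M_{,x}$;
- (8) for $\omega_{,xx}$;
- (35) for $j_{,x}$;
- (36) for $K_{,xx}$.

This is a Cauchy–Kovalevskaya system, of second order in $\omega,K$ and of first order in the other unknowns. It has a unique analytic solution with the given data.

*Propagation of (1).* Because (34) and (35) hold, $d\Theta$ is linear and homogeneous in $\Theta$ and $\bar\Theta$. The same is then true of $\mathcal L_{\partial_x}\Theta=\iota_{\partial_x}d\Theta$. Since $\Theta=0$ at $x=0$, it vanishes everywhere. Hence (1) holds, and (36) gives back (10).

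Conversely, every analytic solution of (1), (5)–(10) solves this initial value problem in its canonical coordinates. ∎

By section 3.2, the fields $(ds^2,F)$ and the direction $k$ fix the coframe up to discrete choices. Hence none of the twelve functions is a gauge freedom.

**Corollary.** *Near any point at which Theorem 1 applies, each OP black hole belongs to an analytic one-parameter family of exact solutions whose other members are twisting, non-aligned, non-null, of type II on a dense open set, and have no Killing vector.*

*Proof.* We first exhibit data with these properties. Take $\omega$, $q$ and $M_\iota$ non-zero at $o$. Then the rays twist, $f\not\equiv0$ and $\Psi_2\not\equiv0$.

Since $\lambda\to\iota bU$, equations (15) and (33) give

$$c^2\big(3\Psi_2\Psi_4-2\Psi_3^2\big)\to6M_\iota\,\Delta_\iota(bU)+2b^{-2}\big[\partial(bU)\big]^2. \tag{37}$$

At $o$, the free datum $j_{,v}$ enters (37) only through the term $6\iota bM_\iota\,\partial_0\bar j$. Indeed, $\bar\partial j$ is given by (35), and $\partial j=\bar\partial j+ij_{,y}$ at $o$. The required derivatives of the other unknowns are computed without differentiating $j$. We can therefore make (37) non-zero at $o$, which gives type II.

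A flow of isometries preserves the repeated PND and the Ricci tensor. The latter determines a non-null Maxwell field up to a constant duality rotation [8]. Such a rotation changes $n$ by a constant phase and leaves $r,\omega,K,M$ unchanged. Every Killing vector must thus annihilate these functions. There is none if

$$d\omega\wedge dK\wedge d\,\mathrm{Re}M\neq0\quad\text{at }o .$$

This too can be arranged, because $d\omega$, $dK$ and $M_{,y}$ are free at $o$.

Now join the data of the OP solution, which is analytic, to these data by a straight segment. The solutions depend analytically on the parameter of the segment. Each quantity required to be non-zero is analytic in this parameter and is non-zero at the far end. It is therefore non-zero for all sufficiently small non-zero values. ∎

## 7. Further extensions

The results are local, and we make no claim that the deformations of section 6 have regular horizons or axes. Selecting those that do is now a boundary value problem for the three-dimensional system (5)–(10).

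Theorem 1 does not cover null Maxwell fields, or repeated PNDs that are shearing or non-geodesic. It also leaves aside the non-expanding case $\rho=\pm i$, which is discussed in [16, 17].
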